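\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\Ad}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\varchi}{\mathcal{X}}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Boundary orbits of wavefront varieties \\ and the Rankin--Selberg method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sakellaridis proved that the pairing of a cusp form with the theta series of a wavefront pre-flag bundle continues meromorphically, provided a certain $L$-function does. We give a simpler proof. An elementary argument with fixed points of cocharacters replaces the theory of spherical embeddings, wonderful compactifications and spherical roots. We also prove his generalized Cartan decomposition without compactifications.
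\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Goals}

In \cite{Sa}, Sakellaridis attaches theta series to an affine spherical variety $X$, and conjectures that their integrals against cusp forms continue meromorphically as the cusp form is twisted by characters. His main theorem \cite[Theorem 4.1.3]{Sa} treats wavefront \emph{pre-flag bundles}, a class which accounts for period integrals and for many Rankin--Selberg integrals. The purpose of this article is to give a simpler proof of that theorem, restated below as Theorem \ref{main}.

The same paper proves a Cartan decomposition for the $p$-adic points of $X$, with a refinement for the first congruence subgroup \cite[Theorems 2.3.8 and 2.3.10]{Sa}. I give a short proof of these as well (Theorem \ref{cartan}). The two proofs are independent, and neither uses a result proved in \cite{Sa}.

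\subsection{Background on the methods}

A theta series is a sum over the rational points of the open orbit $X^+$. To recognize an Eisenstein series in it, one has to sum over a larger set $\tilde X$. The heart of the theorem is that the added points are invisible to cusp forms, because their stabilizers are parabolically induced.

The proof of this in \cite[Proposition 4.4.3]{Sa} passes to a toroidal embedding, using the classification of Luna and Vust \cite{LV}, and then to the wonderful compactification. It identifies the spherical roots of each orbit there, studies their supports by comparing faces of the Weyl chamber and of the valuation cone, and concludes by Luna's criterion for parabolic induction \cite[Proposition 3.4]{Lu}. Spherical roots are also the tool for the related statement on boundary degenerations in \cite[\S 2.7]{SV}.

The Cartan decomposition over $\CC((t))$ is due to Luna and Vust \cite{LV}. The $p$-adic proof in \cite{Sa} follows Gaitsgory and Nadler \cite{GN}. It uses integral models of toroidal compactifications, a reduction to rank one over the residue field, and intersection numbers with boundary divisors.

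\subsection{Faces}

We never leave $X$. Call the fixed locus of a cocharacter $\lambda$ a \emph{face} if $\lim_{t\to0}x\lambda(t)$ exists for every $x\in X$. A face is fixed pointwise by a unipotent radical, because morphisms $\mathbb P^1\to X$ are constant. Faces are closed under intersection, because two parabolics share a maximal torus. The wavefront condition puts every boundary point in a proper face. The stabilizer of the smallest face through that point is then the parabolic we need, and it is rational because it is canonical.

\subsection{Comments and attributions}

The plan of the analytic part (extract an $L$-function, add the boundary, unfold to an Eisenstein series) is that of \cite{Sa}. I include the convergence estimates, and the cases set aside there for simplicity: almost direct products, and non-compact supports at ramified places. As in \cite{Sa}, the continuation of ordinary Eisenstein series is taken as known, and the basic functions are given by the formula of \cite{BFGM}.

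Obtaining a rational parabolic from a canonical choice is Kempf's idea \cite{Ke}, and fixed loci like our faces are familiar from idempotents in algebraic monoids, cf.\ \cite{Br}. In section \ref{seccartan}, the map $d\log f$ comes from the local structure theorem \cite{BLV,Kn}, and the valuation attached to a formal curve comes from \cite{LV}. The orbit invariants used there generalize elementary divisors; archimedean analogues appear in \cite{BHHK}. I have not seen these ingredients used to prove the theorems above.

\section{Boundary orbits of affine spherical varieties}

\subsection{Notation}\label{ssnotation}

Throughout, $k$ is a number field with adeles $\Ad$, and $G$ is a split connected reductive $k$-group. We fix a Borel subgroup $B=AU$, and write $Z$ for the connected center of $G$. Groups act on varieties on the right, and on functions by $(ge)(x)=e(xg)$. Stabilizers are denoted by subscripts, and character groups by $\varchi(\cdot)$.

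Let $X$ be an affine spherical $G$-variety with open $G$-orbit $X^+$, and let $x_0$ be a $k$-point of the open $B$-orbit $\mathring X$. The coordinate ring is multiplicity-free:
$$k[X]=\bigoplus_{\chi\in\Gamma}V_\chi.$$
Here $V_\chi$ is irreducible, with highest weight vector $f_\chi$ of weight $\chi$, normalized by $f_\chi(x_0)=1$. The monoid $\Gamma$ is finitely generated, and it generates the lattice $\varchi(X)$ of weights of rational $B$-eigenfunctions. Put $\Lambda_X=\operatorname{Hom}(\varchi(X),\ZZ)$.

A $G$-invariant discrete valuation $v$ of $k(X)/k$ has an image $\chi\mapsto v(f_\chi)$ in $\Lambda_X\otimes\QQ$. These images generate a cone $\mathcal V$. The variety is \emph{wavefront} if $\mathcal V$ is the image of the antidominant chamber of $A$. It has \emph{trivial arithmetic multiplicity} if $\varchi(A)/\varchi(X)$ is torsion-free. This quotient is the character group of the image of $B_{x_0}$ in $B/U$, so the condition says that $B_{x_0}$ is connected.

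\subsection{Faces and stabilizers}

\begin{proposition}\label{boundary}
Let $X$ be wavefront, and let $x\in X(k)\smallsetminus X^+(k)$ have finite stabilizer in $Z$. Then there is a proper parabolic $k$-subgroup $P'$ of $G$, with unipotent radical $N'$, such that $N'\subset G_x\subset P'$.
\end{proposition}

We work over $\bar k$. Call a cocharacter $\lambda$ of $G$ \emph{contracting} if its weights on $\bar k[X]$ are $\ge0$. Equivalently, $\lim_{t\to0}x\lambda(t)$ exists for all $x\in X$. Its fixed locus $X^\lambda$ is then called a \emph{face}; it is the common zero set of the weight vectors of positive weight. Let $P_\lambda$ be the parabolic of those $g$ for which $\lim_{t\to\infty}\lambda(t)^{-1}g\lambda(t)$ exists. Its unipotent radical $N_\lambda$ consists of those $g$ for which the limit is $1$.

\begin{lemma}\label{faces}
\begin{enumerate}
\item A face $X^\lambda$ is fixed pointwise by $N_\lambda$, and is stable under $P_\lambda$.
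\item The intersection of two faces is a face.
\item A $G$-stable face other than $X$ is fixed pointwise by a non-trivial cocharacter of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x\in X^\lambda$ and $u\in N_\lambda$, the map
$$t\mapsto xu\lambda(t)=x\,\lambda(t)^{-1}u\lambda(t)$$
has limits at $0$ and at $\infty$. It extends to a morphism from $\mathbb P^1$ to the affine variety $X$, hence is constant. Its values at $1$ and $\infty$ give $xu=x$. The centralizer of $\lambda$, which is a Levi subgroup of $P_\lambda$, also preserves $X^\lambda$.

(2) If $\lambda,\mu$ are contracting cocharacters of one torus, then $\lambda+\mu$ is contracting and
\begin{equation}\label{sum}
X^{\lambda+\mu}=X^\lambda\cap X^\mu,
\end{equation}
since a sum of two non-negative weights is positive exactly when one of them is. In general, $P_\lambda\cap P_\mu$ contains a maximal torus. Conjugate $\lambda$ into it by an element of $P_\lambda$, and $\mu$ by an element of $P_\mu$. By (1), the two faces do not change.

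(3) Let the face be $X^\lambda$, and let $\nu$ be the sum of the Weyl conjugates of $\lambda$ in a maximal torus. Then $\nu$ is central. All these conjugates have the same face, so $X^\nu=X^\lambda\ne X$ by (\ref{sum}). In particular $\nu\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boundary}]
We first show that $x$ lies in a face other than $X$. Let $J$ be the ideal of $\overline{xG}$. In the normalized blow-up of $J$, choose a component of the exceptional divisor which dominates $\overline{xG}$. Its valuation $v$ is $G$-invariant, non-negative on $\bar k[X]$, and positive exactly on $J$. Since $X$ is wavefront, after rescaling $v$ there is an antidominant cocharacter $\lambda$ of $A$ with
$$v(f_\chi)=\pair{\chi}{\lambda}\qquad(\chi\in\Gamma).$$
By antidominance, all weights of $\lambda$ on $V_\chi$ are $\ge\pair\chi\lambda\ge0$. So $\lambda$ is contracting. Put $z=\lim_{t\to0}x_0\lambda(t)\in X^\lambda$.

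If $\pair\chi\lambda>0$, then $V_\chi$ vanishes at $z$. If $\pair\chi\lambda=0$, then $f_\chi(z)=1$. Thus $V_\chi$ vanishes at $z$ if and only if $V_\chi\subset J$. Every $G$-stable ideal is a sum of $V_\chi$'s, so $\overline{zG}=\overline{xG}$, and hence $zG=xG$. Therefore $x$ lies in a translate of $X^\lambda$. Moreover $X^\lambda\ne X$, because $z\neq x_0$.

By Lemma \ref{faces}(2), there is a unique smallest face $X^\mu$ containing $x$, and it is not $X$. By uniqueness it is stable under $G_x$ and under $\operatorname{Gal}(\bar k/k)$. Its stabilizer $P'$ in $G$ is therefore a $k$-subgroup containing $G_x$. By Lemma \ref{faces}(1), $P'\supset P_\mu$, so $P'$ is parabolic and $N'\subset N_\mu\subset G_x$. By Lemma \ref{faces}(3) and the hypothesis on $x$, we have $P'\ne G$.
\end{proof}

\begin{example}
For $\operatorname{GL}_n\times\operatorname{GL}_n$ acting on $n\times n$ matrices, the smallest face through $x$ consists of the matrices whose row and column spaces are contained in those of $x$. The group $P'$ is the stabilizer of these two spaces. It is proper when $x$ is singular and non-zero.
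\end{example}

\section{Pre-flag bundles and the Rankin--Selberg method}

\subsection{Statement of the theorem}\label{ssstatement}

We recall the setting of \cite[\S 4.1]{Sa}. The variety $X$ is a \emph{pre-flag bundle} if it is the affine closure of a $G$-stable open subvariety $\tilde X$, homogeneous under a reductive group $\tilde G$, with the following structure over $k$.

\begin{itemize}
\item The group $G$ is an almost direct product $L\cdot G'$ with $Z\subset L$; in particular $G'$ is semisimple. The action of $L$ on $\tilde X$ is free and commutes with $\tilde G$. The group $G'$ acts through a homomorphism to $\tilde G$. (This last point is implicit in the definition in \cite{Sa}, and is used in \cite[\S 4.4]{Sa}.)
\item There is an $L$-invariant $\tilde G$-morphism $p:\tilde X\to Y$, where $Y$ is affine and homogeneous under $G'$. Put $y=p(x_0)$, and let $R$ be the reductive group $\tilde G_y$.
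\item We have $R=\prod R_i$, and the fiber of $p$ over $y$ is $\tilde X_y=x_0R=H\bs R$ with $H=\prod H_i$. Each $H_i$ is the unipotent radical or the commutator subgroup of a parabolic $P_i\subset R_i$. With $P=\prod P_i$, the group $L$ is $P/H$, and $l\in L$ acts on the fiber by $Hr\mapsto Hl^{-1}r$.
\end{itemize}

We identify $\varchi(G)\otimes\CC=\varchi(L)\otimes\CC=\varchi(P)\otimes\CC$. An element $s$ of this space gives a character $|\cdot|^s$ of $G(\Ad)$. The modular character $\delta$ of $P(\Ad)$ is one of these. The $Z$-weights of $k[X]$ are those of $k[H\bs R]$, and by the Borel--Weil theorem they span the cone of $P$-dominant characters. So ``sufficiently $X$-positive'' in \cite{Sa} means that $\Re s$ is deep in this cone. We write this as $\Re s\gg0$.

\subsubsection{The Schwartz space}

Let $\check{\mathfrak u}_P=\bigoplus\check{\mathfrak u}_{P_i}$ be the nilradical of the dual parabolic, as a representation of $\check L$. Define $\rr=\bigoplus\rr_i$ as follows. If $H_i$ is the unipotent radical, then $\rr_i=\check{\mathfrak u}_{P_i}$. If $H_i=[P_i,P_i]$, then $\rr_i\subset\check{\mathfrak u}_{P_i}$ is the kernel of a principal nilpotent of the dual Levi, and its Satake parameters are shifted by $\rho$ of that Levi, as in \cite[\S 4.3]{Sa}.

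For $v$ outside a finite set, let $b_v$ be the bi-$L(\oo_v)$-invariant measure on $L(k_v)$ with Satake transform $\sum_{j\ge0}q_v^{-j}\operatorname{tr}\operatorname{Sym}^j\rr$. It is non-negative, because the Satake preimage of the character of a representation is non-negative \cite{Lus}. The \emph{basic function} is
\begin{equation}\label{basic}
\Phi_v^0(x)=\int_{L(k_v)}1_{\tilde X(\oo_v)}(xl^{-1})\,\delta^{-1/2}(l)\,db_v(l).
\end{equation}
On each fiber over $Y(\oo_v)$ this is the function computed in \cite{BFGM}. It is the function with which the theorem is stated in \cite{Sa}, and we take (\ref{basic}) as its definition.

Let $\mathcal S(X_v)$ be spanned by $C_c^\infty(X^+(k_v))$ and, where $\Phi_v^0$ is defined, by its $G(k_v)$-translates. Let $\mathcal S(X(\Ad))$ be the restricted tensor product with respect to the $\Phi_v^0$. Its elements are functions on $\tilde X(\Ad)$. Put
$$\theta(\Phi,g)=\sum_{x\in X^+(k)}\Phi(xg),\qquad \tilde\theta(\Phi,g)=\sum_{x\in\tilde X(k)}\Phi(xg).$$

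For a function $\phi$ on $[G]=G(k)\bs G(\Ad)$, write $\phi_s=\phi\,\delta^{1/2}|\cdot|^s$. For a cuspidal automorphic representation $\tau$ of $G$, write $L^S(\tau_s,\rr,1)$ for the partial $L$-value of the restriction of $\tau\otimes|\cdot|^s$ to $L$, and similarly for $\check{\mathfrak u}_P$.

\begin{theorem}\label{main}
Let $X$ be a wavefront pre-flag bundle with trivial arithmetic multiplicity, and let $\tau$ be an irreducible cuspidal automorphic representation of $G$. Assume that, for some finite set of places $S$, the function $s\mapsto L^S(\tau_s,\check{\mathfrak u}_P,1)$ continues meromorphically to $\varchi(G)\otimes\CC$. Then for all $\phi\in\tau$ and $\Phi\in\mathcal S(X(\Ad))$ the integral
$$I(s)=\int_{[G]}\phi_s(g)\,\theta(\Phi,g)\,dg$$
converges absolutely for $\Re s\gg0$ and continues meromorphically to $\varchi(G)\otimes\CC$.
\end{theorem}

This is \cite[Theorem 4.1.3]{Sa}. Indeed, each connected component of the space of idele class characters has the form $\omega|\cdot|^s$, and $\omega$ can be absorbed into $\tau$. The unitary normalization of the action used in \cite{Sa} only translates $s$. After another such translation, we may assume that $\tau$ is unitary.

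\subsection{Facts on automorphic forms}

For a connected reductive group $J$, fix a height $\Vert\cdot\Vert$ on $J(\Ad)$ and put $\Vert g\Vert_J=\inf_{\gamma\in J(k)}\Vert\gamma g\Vert$. We use three standard facts.

\begin{description}
\item[(A)] A cusp form with unitary central character is rapidly decreasing modulo the center, as are all its derivatives. The cusp forms of given level, central character and infinitesimal character lie in a finite sum of irreducible representations. See \cite[Chapter I]{MW}.

\item[(B)] The function $\Vert\cdot\Vert_J^{-n}$ is integrable on $[J]$ for large $n$. Homomorphisms increase these heights at most polynomially. If $J\subset J'$ are both reductive, then $\Vert\cdot\Vert_J$ and $\Vert\cdot\Vert_{J'}$ bound each other polynomially on $J(\Ad)$. See \cite[Proposition A.1.1]{BP}.

\item[(C)] Let $V$ be a finite sum of unitary cuspidal representations of $L$, viewed in the discrete spectrum of the Levi quotient of $P$. Let $\mathcal I$ be the Fr\'echet space of smooth vectors of a fixed level in the induced representation $I_P^R(V)$, realized on a good maximal compact subgroup $K_R$ of $R(\Ad)$. The Eisenstein series $E(r,\sigma,s)$, for $\sigma\in\mathcal I$, converges absolutely for $\Re s\gg0$, with moderate growth, and continues meromorphically. Near any $s_0$ there are a holomorphic function $d(s)\not\equiv0$, an integer $n$ and a continuous seminorm $\nu$ on $\mathcal I$ such that $d(s)E(r,\sigma,s)$ is holomorphic and
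$$|d(s)E(r,\sigma,s)|\le\nu(\sigma)\Vert r\Vert_R^n.$$
This is Langlands' theorem \cite[II.1.5, Chapter IV]{MW}, extended to smooth vectors by Lapid \cite{Lap}; see also \cite{Wa}.
\end{description}

\subsection{Unfolding}

Let $Q=G_y$ and $Q'=(G'_y)^0$. They are reductive, since $Y$ is affine. The group $Q'$ maps to $R$.

\begin{lemma}\label{unfold}
For $f\in C_c(\tilde X(\Ad))$ there is a finite, compactly supported measure $m$ on $G(\Ad)$, depending only on the support of $f$, such that
\begin{multline}\label{equnfold}
\int_{[G]}F(g)\,\tilde\theta(f,g)\,dg\\
=\int\!\!\int_{[Q']}\ \sum_{\gamma\in P(k)\bs R(k)}\ \int_{L(\Ad)}F(lhg)\,f(x_0\gamma h\,lg)\,dl\,dh\,dm(g).
\end{multline}
This holds for non-negative measurable $F$ on $[G]$ and non-negative $f$, and hence whenever either side converges absolutely.
\end{lemma}

\begin{proof}
The group $B_{x_0}$ is connected, and $x_0B_y$ is open in the irreducible fiber $\tilde X_y$. So $B_y$ is connected, hence split solvable, and $B\to yB$ has a rational section over $k$. Translating it by $G(k)$ shows that $G\to Y$ is Zariski locally trivial over $k$. Therefore $Q$ is connected, $Y(k)=Q(k)\bs G(k)$, and $Y(\Ad)=Q(\Ad)\bs G(\Ad)$.

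Choose $\beta\ge0$ in $C_c(G(\Ad))$ with $\int_{Q(\Ad)}\beta(qg)\,dq=1$ whenever $yg\in p(\operatorname{supp}f)$. The left side of (\ref{equnfold}) equals
$$\int_{G(\Ad)}\beta(g)\int_{[Q]}F(qg)\sum_{x\in\tilde X_y(k)}f(xqg)\,dq\,dg.$$

Next we pass along the central isogeny $L\times Q'\to Q$. Let $\mathcal N$ be the image of $(L\times Q')(\Ad)$, and let $K$ be a compact open subgroup of the finite-adelic points of $Q$. The group $\mathcal N$ is normal and contains the identity component of $Q(k_\infty)$. So $\mathcal NK$ is an open subgroup, with finitely many orbits on $[Q]$ by finiteness of class numbers \cite{Bo}.

On the orbit of $c$, consider the image of the Haar measure of $[L]\times[Q']\times K$ under $(l,h,\kappa)\mapsto lhc\kappa$. It is $\mathcal NK$-invariant. It is locally finite, because a subset of $[L\times Q']$ on which the absolute values of all $k$-characters are bounded has finite volume. So it is a positive multiple of $dq$. We may therefore replace $\int_{[Q]}$ by $\int_{[Q']}\int_{[L]}$, if we absorb the finitely many integrals over the sets $cK$, together with $\beta\,dg$, into $m$.

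Finally, $\tilde X_y$ is an $L$-torsor over $P\bs R$. Hence $\tilde X_y(k)$ is the disjoint union of the free orbits $x_0\gamma L(k)$, for $\gamma\in P(k)\bs R(k)$. Combining the sum over $L(k)$ with the integral over $[L]$ gives (\ref{equnfold}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may assume that $\Phi$ is a pure tensor, each factor being compactly supported or a translate of the basic function. The translations can be moved to $\phi$, at the cost of an exponential factor in $s$. So there is a finite set $T$ such that $\Phi_v=\Phi^0_v$ for $v\notin T$, and $\Phi_v\in C_c^\infty(X^+(k_v))$ for $v\in T$. Averaging $\phi$, we may assume that it is $G(\oo_v)$-invariant for $v\notin T$, and non-zero. Put
$$f=\prod_{v\in T}\Phi_v\prod_{v\notin T}1_{\tilde X(\oo_v)}\in C_c^\infty(\tilde X(\Ad)),\qquad b=\prod_{v\notin T}b_v.$$
By (\ref{basic}),
\begin{equation}\label{thetab}
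\tilde\theta(\Phi,g)=\int\tilde\theta(f,gl^{-1})\,\delta^{-1/2}(l)\,db(l).
\end{equation}
Let $m$ be the measure attached to $f$ by Lemma \ref{unfold}. Since $G'$ is semisimple, (A) and (B) give, for every $n$ and every derivative $D$,
\begin{equation}\label{decay}
\sup_{l\in L(\Ad)}|D\phi(lhg)|\ll\Vert h\Vert_{Q'}^{-n}\qquad(h\in Q'(\Ad),\ g\in\operatorname{supp}m).
\end{equation}

\subsubsection{Convergence}

Let $s$ be real, and put $\phi^*(g)=\sup_{l\in L(\Ad)}|\phi(lg)|$. As $L$ is normal, $\phi^*$ is a function on $[G]$ which is invariant under $L(\Ad)$ on both sides. By (\ref{thetab}),
$$\int_{[G]}|\phi_s|\,\tilde\theta(|\Phi|)\ \le\ \int|l|^s\,db(l)\cdot\int_{[G]}\phi_s^*\,\tilde\theta(|f|).$$
The first factor is the $L$-value for $\rr$ of the character $|\cdot|^s$. It is a product of zeta values, convergent for $s\gg0$. Unfold the second factor by (\ref{equnfold}). The sum over $\gamma$ is bounded by a constant times $\phi^*(hg)$ times the spherical Eisenstein series induced from $|\cdot|^s$, evaluated at $h$. This is integrable over $[Q']$ for $s\gg0$, by (\ref{decay}), (B) and (C). So everything below converges absolutely for $\Re s\gg0$.

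\subsubsection{Adding the boundary}

Let $x\in\tilde X(k)\smallsetminus X^+(k)$. The group $Z\subset L$ acts freely on $\tilde X$, so Proposition \ref{boundary} applies to $x$, and $N'$ is normal in $G_x$. The orbit $xG(k)$ contributes to $\int_{[G]}\phi_s\,\tilde\theta(\Phi)$ the term
$$\int_{G_x(k)N'(\Ad)\bs G(\Ad)}\Phi(xg)\int_{[N']}\phi_s(ug)\,du\,dg,$$
which vanishes by cuspidality. Hence we may replace $\theta$ by $\tilde\theta$ in $I(s)$.

\subsubsection{Extracting the $L$-function}

For $v\notin T$, the spherical Hecke algebra of $L(k_v)$ commutes with $G(\oo_v)$. So it acts on $\phi$ by scalars, namely through the Satake parameter of $\tau_v|_L$. Substituting (\ref{thetab}) and changing $g$ to $gl$, we get
\begin{equation}\label{factor}
I(s)=L^T(\tau_s,\rr,1)\int_{[G]}\phi_s(g)\,\tilde\theta(f,g)\,dg.
\end{equation}
The first factor differs from $L^S(\tau_s,\check{\mathfrak u}_P,1)$ by finitely many Euler factors, and by Hecke $L$-functions coming from the indices with $H_i=[P_i,P_i]$. These are meromorphic in $s$ and not identically zero. So the first factor is meromorphic, by hypothesis.

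\subsubsection{The Eisenstein series}

By (\ref{equnfold}), the integral in (\ref{factor}) equals
\begin{equation}\label{RS}
\int\!\!\int_{[Q']}E(h,\sigma_{s,h,g},s)\,dh\,dm(g),
\end{equation}
where
$$\sigma_{s,h,g}(r)=\int_{L(\Ad)}\phi_s(lhg)\,f(x_0r\,lg)\,dl\qquad(r\in R(\Ad)).$$
Let us check that this is an induced section. The functions $l\mapsto\phi(lhg)$ are cusp forms on $L$ with fixed central and infinitesimal characters. They have a common level, because $h$ commutes with $L$ and $g$ stays in a compact set. By (A) they lie in one finite sum $V$ of cuspidal representations. Left translation of $r$ by an element of $P(\Ad)$ with image $l'$ replaces $\phi_s(lhg)$ by $\phi_s(l'lhg)$. So $\sigma_{s,h,g}$ belongs to $I_P^R(V\otimes|\cdot|^s)$. Its level depends only on $f$ and $\operatorname{supp}m$.

For $r\in K_R$ and $g\in\operatorname{supp}m$, the integral over $l$ runs over a fixed compact set, because $l\mapsto x_0l$ is a closed immersion. Hence $s\mapsto\sigma_{s,h,g}$ is an entire function with values in $\mathcal I$. By (\ref{decay}), each of its seminorms is $O(\Vert h\Vert_{Q'}^{-n})$ for every $n$, uniformly in $g$ and locally uniformly in $s$.

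By (B) and (C), near any $s_0$ the function $d(s)E(h,\sigma_{s,h,g},s)$ is holomorphic and $O(\Vert h\Vert_{Q'}^{-n})$ for every $n$, with $d$ independent of $h$ and $g$. Its integral against $dh\,dm(g)$ is therefore holomorphic. So (\ref{RS}) is meromorphic everywhere, and by (\ref{factor}) so is $I(s)$. \qed

\section{The generalized Cartan decomposition}\label{seccartan}

\subsection{Statement}

Now $X$ is any affine spherical variety, as in \S\ref{ssnotation}. Let $P(X)$ be the stabilizer of $\mathring X$, with unipotent radical $U_X$. Choose $f=f_\eta\in k[X]$ with zero set $X\smallsetminus\mathring X$, and define $\mu:\mathring X\to\mathfrak g^*$ by
$$\mu(x)(\xi)=(\xi f)(x)/f(x).$$
We use the local structure theorem for the open orbit only (\cite{BLV}, \cite[\S2]{Kn}; see \cite[\S4]{KK} for non-closed fields). It says the following. The centralizer of $\mu(x_0)$ is a Levi subgroup of $P(X)$. If we choose $A$ inside it, then $A_X=x_0A$ is a quotient torus of $A$ with character group $\varchi(X)$, and the action map $A_X\times U_X\to\mathring X$ is an isomorphism.

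For a field $F\supset k$ with a discrete valuation $w$, and $a\in A_X(F)$, let $w(a)\in\Lambda_X$ be the functional $\chi\mapsto w(\chi(a))$. Put
$$\Lambda_X^+=\Lambda_X\cap\mathcal V,\qquad A_X(F)^+=\{a\mid w(a)\in\Lambda_X^+\}.$$
Let $\mathcal C(X)$ be the cone generated by the images of the valuations of those $B$-stable prime divisors which contain the closed orbit of $X$.

\begin{theorem}\label{cartan}
Fix integral models of $G$ and $X$. For all but finitely many non-archimedean completions $F$ of $k$, with ring of integers $\oo$, the following hold.
\begin{enumerate}
\item Every $G(\oo)$-orbit on $X^+(F)$ contains some $a\in A_X(F)^+$, and $w(a)$ depends only on the orbit. If $\varchi(A)/\varchi(X)$ is torsion-free, this is a bijection between the set of orbits and $\Lambda_X^+$.
\item The orbit lies in $X(\oo)$ if and only if $w(a)\in\mathcal C(X)$.
\item Let $K_1$, $A_{X,1}$, $U_1$ be the first congruence subgroups of $G(\oo)$, $A_X(\oo)$, $U(\oo)$. Then $aK_1\subset aA_{X,1}U_1$ for all $a\in A_X(F)^+$.
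\end{enumerate}
\end{theorem}

In \cite{Sa} the excluded places are those at which chosen compactifications fail to have good models. Ours are specified below. Both finite sets depend on choices, and I do not claim that one contains the other.

\subsection{Reduced points}

Choose generators $\chi_1=\eta,\chi_2,\dots$ of $\Gamma$, finite in number, and write $f_i=f_{\chi_i}$. The spaces $V_{\chi_i}$ generate $k[X]$ as an algebra. Choose a basis $(e_{ij})_j$ of $V_{\chi_i}$ which contains $f_i$ and consists of $A$-weight vectors, with weights $\chi_{ij}$.

For $b\in B$ we have $\mu(xb)=\mu(x)\circ\operatorname{Ad}b$. So $\mu(au)=\mu(x_0)\circ\operatorname{Ad}u$ for $a\in A_X$ and $u\in U_X$. The group $U_X$ meets the centralizer of $\mu(x_0)$ trivially, and unipotent orbits on affine varieties are closed. Hence $u\mapsto\mu(au)$ is a closed immersion. Since $\xi f\in V_{\chi_1}$, the coordinates of $u$ are polynomials in the ratios $(e_{1j}/f_1)(au)$.

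Identify the opposite unipotent group $U^-$ with affine space. The coefficients of the polynomial map $u\mapsto uf_i$ on $U^-$ span $V_{\chi_i}$. Let $D$ be the sum of the degrees of these maps. Choose a finite set of places $S$ such that, over the ring $\oo_S$ of $S$-integers, the groups have their split models and:
\begin{description}
\item[(a)] the modules $M_i=\bigoplus_j\oo_Se_{ij}$ are $G$-stable and generate the algebra $\oo_S[X]$, and the non-zero numbers $e_{ij}(x_0)$ are units;
\item[(b)] the polynomials giving the coordinates of $u\in U_X$ have coefficients in $\oo_S$;
\item[(c)] the coefficients of $u\mapsto uf_i$ span $M_i$, and all residue fields of $\oo_S$ have more than $D$ elements.
\end{description}

Let $(F,w)$ be any discretely valued extension of $k$ whose valuation ring $\oo$ contains $\oo_S$. For $x\in X^+(F)$ put
$$m_i(x)=\min_jw(e_{ij}(x)).$$
These numbers are finite, and they are $G(\oo)$-invariant by (a). Call $x$ \emph{reduced} if $w(f_i(x))=m_i(x)$ for all $i$.

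\begin{lemma}\label{reduced}
\begin{enumerate}
\item Every $G(\oo)$-orbit on $X^+(F)$ contains a reduced point.
\item A reduced point equals $au$, with $u\in U_X(\oo)$ and $a\in A_X(F)$ reduced.
\item A point $a\in A_X(F)$ is reduced if and only if $w(a)\in\mathcal V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varpi$ be a uniformizer. By (c), the polynomial $u\mapsto\varpi^{-m_i(x)}f_i(xu)$ on $U^-$ has integral coefficients and non-zero reduction. The product of these reductions has degree at most $D$, so it is non-zero at some point over the residue field. Lift that point to $u\in U^-(\oo)$. Then $xu$ is reduced.

(2) If $x$ is reduced, then $f_1(x)\neq0$, so $x=au\in\mathring X(F)$. The ratios $(e_{1j}/f_1)(x)$ are integral, so $u\in U_X(\oo)$ by (b). The points $a$ and $x$ have the same values of $f_i$ and of $m_i$.

(3) If $e_{ij}(x_0)\ne0$, then $\chi_{ij}\in\varchi(X)$ and $e_{ij}(a)=\chi_{ij}(a)e_{ij}(x_0)$. The other $e_{ij}$ vanish on $A_X$. So by (a), $a$ is reduced exactly when $w(a)$ lies in the cone
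$$\mathcal V'=\{\lambda\mid\pair{\chi_{ij}-\chi_i}{\lambda}\ge0\text{ whenever }e_{ij}(x_0)\ne0\}.$$
This cone does not depend on $F$. We show that $\mathcal V'=\mathcal V$ by using two other fields.

Let $v$ be an invariant valuation of $k(X)$. By irreducibility, it is constant on $V_{\chi_i}\smallsetminus\{0\}$. So the generic point of $X$ is reduced for $(k(X),v)$. By (2) it equals $au$ with $a$ reduced, and $v(a)$ is the image of $v$. Hence $\mathcal V\subset\mathcal V'$.

Conversely, for $\lambda\in\mathcal V'\cap\Lambda_X$ the point $a=\lambda(t)\in A_X(k((t)))$ is reduced. Define $v_\lambda(e)=\operatorname{ord}_te(ag)$, where $g$ is the generic point of $G$. This is an invariant valuation of $k(X)$. The translates of $f_i$ span $V_{\chi_i}$, so $v_\lambda(f_i)=m_i(a)=\pair{\chi_i}\lambda$. Hence $\lambda\in\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cartan}]
Let $F$ be a completion outside $S$.

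(1) By Lemma \ref{reduced}, every orbit contains some $a\in A_X(F)^+$, and every such $a$ satisfies $\pair{\chi_i}{w(a)}=m_i(a)$. The $\chi_i$ generate $\varchi(X)$, so the orbit determines $w(a)$. In the torsion-free case $A\to A_X$ splits, so $A(\oo)$ is transitive on each fiber of $w$.

(2) By (a), $a\in X(\oo)$ if and only if all $m_i(a)\ge0$, that is, if and only if $\lambda=w(a)$ is non-negative on $\Gamma$. Every element of $\mathcal C(X)$ has this property. Conversely, if $\lambda$ has it, then $v_\lambda\ge0$ on $k[X]$. The center of $v_\lambda$ is closed and $G$-stable, so it contains the closed orbit. Let $\chi\in\varchi(X)$ be non-negative on $\mathcal C(X)$. A rational eigenfunction of weight $\chi$ has no pole along a divisor containing the closed orbit. By normality it lies in the local ring of that orbit, on which $v_\lambda\ge0$. Thus $\pair\chi\lambda\ge0$, and $\lambda\in\mathcal C(X)$ by duality of cones.

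(3) Let $g\in K_1$. It acts trivially on the reduction of $M_i$, and $a$ is reduced, so
$$e_{ij}(ag)/f_i(a)\equiv e_{ij}(a)/f_i(a)\pmod\varpi.$$
In particular $f_i(ag)/f_i(a)\equiv1$ for all $i$. So $ag=a'u$ with $a'\in aA_{X,1}$ and $u\in U_X(F)$. The ratios $e_{1j}/f_1$ have congruent values at $ag$ and at $a$, so $u\in U_1$ by (b).
\end{proof}

\begin{thebibliography}{BFGM}

\bibitem[BHHK]{BHHK} V.~Batyrev, M.~Harada, J.~Hofscheier and K.~Kaveh, \emph{Spherical amoebae and a spherical logarithm map}, arXiv:2403.09091.

\bibitem[BP]{BP} R.~Beuzart-Plessis, \emph{Comparison of local relative characters and the Ichino--Ikeda conjecture for unitary groups}, J. Inst. Math. Jussieu 20 (2021), 1803--1854.

\bibitem[Bo]{Bo} A.~Borel, \emph{Some finiteness properties of adele groups over number fields}, Publ. Math. IH\'ES 16 (1963), 5--30.

\bibitem[BFGM]{BFGM} A.~Braverman, M.~Finkelberg, D.~Gaitsgory and I.~Mirkovi\'c, \emph{Intersection cohomology of Drinfeld's compactifications}, Selecta Math. 8 (2002), 381--418.

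\bibitem[Br]{Br} M.~Brion, \emph{Local structure of algebraic monoids}, arXiv:0709.1255.

\bibitem[BLV]{BLV} M.~Brion, D.~Luna and T.~Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986), 617--632.

\bibitem[GN]{GN} D.~Gaitsgory and D.~Nadler, \emph{Spherical varieties and Langlands duality}, Mosc. Math. J. 10 (2010), 65--137.

\bibitem[Ke]{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem[Kn]{Kn} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994), 309--328.

\bibitem[KK]{KK} F.~Knop and B.~Kr\"otz, \emph{Reductive group actions}, arXiv:1604.01005.

\bibitem[Lap]{Lap} E.~Lapid, \emph{A remark on Eisenstein series}, in: Eisenstein series and applications, Progr. Math. 258, Birkh\"auser, 2008, 239--249.

\bibitem[Lu]{Lu} D.~Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. IH\'ES 94 (2001), 161--226.

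\bibitem[LV]{LV} D.~Luna and T.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. 58 (1983), 186--245.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983), 208--229.

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, 1995.

\bibitem[Sa]{Sa} Y.~Sakellaridis, \emph{Spherical varieties and integral representations of $L$-functions}, Algebra Number Theory 6 (2012), 611--667; arXiv:0905.4245.

\bibitem[SV]{SV} Y.~Sakellaridis and A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[Wa]{Wa} N.~Wallach, \emph{Dependence on parameters of CW globalizations of families of Harish-Chandra modules and the meromorphic continuation of $C^\infty$ Eisenstein series}, arXiv:1902.01871.

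\end{thebibliography}

\end{document}
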